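\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.3em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hol}{\mathcal H(\D)}
\newcommand{\ind}{\mathbf 1}
\newcommand{\X}{\mathfrak X}
\newcommand{\K}{\mathcal K}
\newcommand{\Ah}{A_{\mathrm h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
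\DeclareMathOperator{\Aut}{Aut}
\title[Gaussian realizations]
{Gaussian realizations of hyperbolic determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The invariant determinantal processes $H_\alpha$ on the disk are zero sets
of Gaussian determinants when $\alpha$ is an integer, and Krishnapur asked
what happens at the other parameters. We prove that a Gaussian structure
exists for every real $\alpha\ge1$. For $\alpha>1$, the process
$H_\alpha$ is the zero set of $\sum\zeta_np_n$, where the $\zeta_n$ are
independent standard Gaussians and the $p_n$ are the orthonormal
polynomials of an independent, M\"obius covariant random measure. The
function is a limit of an explicit recursion driven by independent
Gaussian and gamma variables. The same recursion realizes the Bergman
process of every smooth subharmonic potential on the closed disk. The
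range is sharp: for $\alpha<1$, every invariant Gaussian realization of
$H_\alpha$ has rank one. There is an invariant random meromorphic function
all of whose level sets have law $H_\alpha$ if and only if $\alpha\ge1$.
The Ginibre process also admits such a function.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The weighted Bergman spaces of the disk define M\"obius invariant
determinantal processes $H_\alpha$, $\alpha>0$. At integer parameters these
processes have a Gaussian origin. Peres and Vir\'ag~\cite{PV} proved that
the power series with independent standard Gaussian coefficients has zero
set $H_1$. Krishnapur~\cite{Kr} obtained $H_k$ from the determinant of a
$k\times k$ matrix of such series, and asked for a random analytic
function at noninteger parameters~\cite[Section~8]{Kr}.

Fang, Guo, Hou and Zhou~\cite{FGHZ} recently constructed, for every
$\alpha>0$, a M\"obius covariant function $F_\alpha$ with zero set
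$H_\alpha$, and showed that it is essentially unique. Their function is a
renormalized Blaschke product over a sample of $H_\alpha$, so the
determinantal process is the input of the construction. In the integer
models the input is Gaussian and the determinantal law is a conclusion.
This leaves open whether any Gaussian structure survives when the matrix
is no longer available.

We show that it survives exactly for $\alpha\ge1$. For $\alpha>1$,
dividing an independent gamma random measure by $|F_\alpha|^2$ gives a
finite measure on the disk. Conditionally on that measure, $F_\alpha$ is
the standard Gaussian series in its orthonormal polynomials. We also
construct the measure and the function from independent variables, without
reference to a point process. For $\alpha<1$ we prove that $H_\alpha$
cannot move in an invariant linear system of divisors, Gaussian or
otherwise.

\subsection{The model and three main results}\label{subsec:results}

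Write $dm$ for area measure on the unit disk $\D$, $\ell$ for normalized
arc length on its boundary, and
$d\Ah=dm/[\pi(1-|z|^2)^2]$. The space $\Hol$ of analytic functions carries
the topology of locally uniform convergence, and $Z(f)$ is the zero divisor
of $f$. The \emph{Bergman process} of a weight $w$ is the determinantal
process of the orthogonal projection of $L^2(w\,dm)$ onto its analytic
subspace. The weight $(1-|z|^2)^{\alpha-1}$ gives $H_\alpha$, whose
intensity is $\alpha\Ah$. The function $F_\alpha$ is recalled in
Proposition~\ref{prop:canonical}. For $\phi\in\Aut(\D)$ it satisfies
\begin{equation}\label{eq:covariance}
 F_\alpha\circ\phi\overset d=C_\phi F_\alpha,\qquad
 C_\phi(z)=\frac{(1-\bar az)^\alpha}{(1-|a|^2)^{\alpha/2}},
 \quad a=\phi^{-1}(0).
\end{equation}

Throughout, $\zeta_0,\zeta_1,\ldots$ are independent standard complex
Gaussians, and Gaussian analytic functions are centered and circularly
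symmetric. Let $\lambda$ be a finite measure on $\overline\D$ with infinite
support, and let $p_n^\lambda$ be its orthonormal polynomials with positive
leading coefficients. Put
\begin{equation}\label{eq:kernel}
 K_\lambda(z,w)=\sum_{n\ge0}p_n^\lambda(z)\overline{p_n^\lambda(w)},
 \qquad\text{so that}\qquad
 K_\lambda(z,z)=\sup_{g}\frac{|g(z)|^2}{\int|g|^2d\lambda},
\end{equation}
the supremum being over nonzero polynomials. When this diagonal is locally
bounded in $\D$, the series $\sum\zeta_np_n^\lambda$ is a Gaussian analytic
function with covariance $K_\lambda$.

The \emph{gamma random measure} with shape $\sigma$ is
$\gamma=\sum_jt_j\delta_{a_j}$, where $\{(a_j,t_j)\}$ is a Poisson process
on $\D\times(0,\infty)$ with intensity $d\sigma(a)\,t^{-1}e^{-t}dt$. Its
law is denoted by $\mathcal G_\sigma$.

\begin{theorem}[Gaussian expansion]\label{thm:expansion}
Let $\alpha>1$ be real. Let $\gamma$ be a gamma random measure with shape
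$(\alpha-1)\Ah$, independent of $F_\alpha$, and put
$\tau=|F_\alpha|^{-2}\gamma$.
\begin{enumerate}
\item Almost surely $\tau$ is finite, has full support, and $K_\tau(z,z)$
is positive and locally bounded in $\D$.
\item If $(\zeta_n)$ is independent of $\tau$, then
\begin{equation}\label{eq:expansion}
 (\tau,F_\alpha)\ \overset d=\
 \Bigl(\tau,\ \sum_{n\ge0}\zeta_np_n^\tau\Bigr).
\end{equation}
In particular, the zeros of this series have law $H_\alpha$.
\item For every $\phi\in\Aut(\D)$, the random kernels
$K_\tau(\phi(z),\phi(w))$ and
$C_\phi(z)\overline{C_\phi(w)}K_\tau(z,w)$ have the same law.
\end{enumerate}
\end{theorem}

The second theorem produces both sides of~\eqref{eq:expansion} without
sampling $H_\alpha$. Let $\Prob_0$ be the law of $\sum\zeta_nz^n$. For a
real function $Q\in C^2(\overline\D)$, set
\begin{equation}\label{eq:tilt}
 d\sigma=\frac{\Delta Q}{4\pi}\,dm,\qquad
 L(f)=\int_\D\log|f|^2\,d\sigma,\qquad
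 d\Prob_Q=\frac{e^{-L}\,d\Prob_0}{\int e^{-L}\,d\Prob_0}.
\end{equation}
For a measure $\eta$ on $\D$, let $S_\eta$ be the operator on the Hardy
space $H^2$ with quadratic form $\int|g|^2d\eta$. Its trace is
$\int(1-|z|^2)^{-1}d\eta$.

\begin{theorem}[Construction from independent variables]
\label{thm:construction}\leavevmode
\begin{enumerate}
\item The law $\Prob_Q$ is well defined, and its zeros form the Bergman
process of $e^{-Q}$.
\item Suppose that $Q$ is subharmonic. Then $\Prob_Q$ is the law of
$\sum\zeta_np_n^{\ell+\eta}$, where $\eta$ is independent of $(\zeta_n)$
and has law proportional to
\begin{equation}\label{eq:mixing}
 \frac{e^{\eta(\D)}}{\det(I+S_\eta)}\,d\mathcal G_\sigma(\eta).
\end{equation}
Moreover, let $\gamma_k\sim\mathcal G_\sigma$ and the standard complex
Gaussians $\zeta_{k,n}$ all be independent, and define
\begin{equation}\label{eq:recursion}
 \lambda_0=\ell,\qquad
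 f^{(k)}=\sum_{n\ge0}\zeta_{k,n}\,p_n^{\lambda_k},\qquad
 \lambda_{k+1}=\ell+|f^{(k)}|^{-2}\gamma_k.
\end{equation}
Then the law of $f^{(k)}$ converges to $\Prob_Q$ in total variation.
\item Let $\alpha>0$ and $0<r<1$, and let $f_r$ have law $\Prob_{Q_r}$
with $Q_r=(1-\alpha)\log(1-r|z|^2)$. There are constants $\eps_r>0$ such
that
\[
 \eps_r^{-1/2}f_r\Longrightarrow F_\alpha\quad\text{in }\Hol
 \qquad(r\uparrow1).
\]
If $\alpha>1$, the corresponding measures $\eta_r$ of \textup{(ii)} satisfy
$\eps_r\eta_r\Longrightarrow\tau$ in the space of finite measures on
$\overline\D$.
\end{enumerate}
\end{theorem}

To state the converse, call a random covariance kernel $\K$ a
\emph{Gaussian realization} of a point process if the analytic function
that is Gaussian with covariance $\K$, conditionally on $\K$, has zeros
with the law of that process. Every point process has a realization of
rank one: choose a function with the given zeros and multiply it by
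$\zeta_0$. We call $\K$ \emph{nontrivial} if its rank exceeds one with
positive probability. We call it \emph{invariant} if the conditional
intensity $\frac1{4\pi}\Delta\log\K(z,z)$ is a random measure with
$\Aut(\D)$-invariant law. In the plane, the group of translations and
rotations replaces $\Aut(\D)$.

\begin{theorem}[The sharp threshold and the flat limit]\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item For $\alpha>0$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha\ge1$;
\item the law of $F_\alpha$ is a mixture of laws of Gaussian analytic
functions;
\item $H_\alpha$ has a nontrivial invariant Gaussian realization;
\item there is a random meromorphic function $h$ on $\D$ such that
$h\circ\phi\overset d=h$ for every $\phi\in\Aut(\D)$ and, for each
$c\in\C\cup\{\infty\}$, the divisor $\{h=c\}$ has law $H_\alpha$.
\end{enumerate}
\item The infinite Ginibre process has a nontrivial invariant Gaussian
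realization with $\K(z,z)>0$ everywhere. There is also a random meromorphic
function on $\C$, invariant in law under translations and rotations, each
of whose level sets is a Ginibre process.
\end{enumerate}
\end{theorem}

Conditions (c) and (d) involve no normalization and no moment assumption.
Our construction is a double limit, first in $k$ and then in $r$, and we
do not obtain a closed formula like Krishnapur's.
Remark~\ref{rem:chaos} shows that no polynomial in Gaussian variables
represents $F_\alpha$ when $\alpha$ is not an integer.

\subsection{Proof mechanism and relation to earlier work}

The factor $e^{-L}$ in~\eqref{eq:tilt} plays two roles. On a Blaschke
product it is a product over the zeros, so it changes the weight of the
determinantal process. On the other hand, $e^{L(f)}$ is the Jacobian that
appears when a gamma random measure is divided by $|f|^2$. The two factors
cancel in the joint law of $f$ and $\eta=|f|^{-2}\gamma$. What remains is
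$\exp(-\int|f|^2d\eta)$, which is Gaussian in $f$. This requires
$\sigma\ge0$, and for the hyperbolic weights that means $\alpha\ge1$.

As $r\uparrow1$, compactness gives a conditionally Gaussian limit whose
covariance dominates $K_\tau$ on the diagonal. The difficulty is to exclude
additional Gaussian components that come from the boundary and are not
detected by $\tau$. We do this by counting dimensions. Mass transport shows
that the polynomials already span $\alpha-1$ dimensions per unit area in
$L^2(\tau)$, and the mean of $\gamma$ shows that the limit has no more. The
obstruction for $\alpha<1$ is a zero of the Barnes function that lies
outside the domain of the Mellin transform of $|F_\alpha(0)|^2$.

The closest earlier result, besides~\cite{FGHZ}, is the theorem of
Krishnapur and Vir\'ag~\cite{KV} that the Ginibre process is a mixture of
Gaussian zero sets. Their kernel is the limit of a P\'olya urn built from
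the Hessenberg form of a Gaussian matrix, and their theorem does not assert
its invariance. Krishnapur's determinants are also conditionally Gaussian,
as one sees by expanding along a row. Both arguments start from a matrix
model. To our knowledge, no nontrivial Gaussian realization of $H_\alpha$
was known at any noninteger parameter. Katori and Shirai~\cite{KS} studied
$\sum\zeta_np_n^{\ell+\eta}$ when $\eta$ is a deterministic atom at the
origin. Its correlation functions are products of a permanent and a
determinant.

Several of our tools have known sources.
Theorem~\ref{thm:construction}(i) is an instance of the change of weight by
a regularized multiplicative functional~\cite{BQ}. Its polynomial analogue
underlies the Mahler measure ensembles of~\cite{CV,SY}. The
quasi-invariance of gamma random measures is due to Tsilevich, Vershik and
Yor~\cite{TVY}. Our dimension formula is a random version of the
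computation of the von Neumann dimension of a Bergman
space~\cite[Chapter~3]{GHJ}, and its proof uses hyperbolic mass
transport~\cite{BS}. From~\cite{FGHZ} we take the identification of limits
through Green statistics and the comparison of two functions through a
stationary harmonic field.

\subsection{Organization}

Section~\ref{sec:preliminaries} states the results we use
from~\cite{FGHZ} and some elementary lemmas.
Section~\ref{sec:construction} proves Theorem~\ref{thm:construction}
except for its last assertion, which is obtained with
Theorem~\ref{thm:expansion} in Section~\ref{sec:expansion}. The two parts of
Theorem~\ref{thm:threshold} are proved in Sections~\ref{sec:threshold}
and~\ref{sec:flat}.

\section{Preliminaries}\label{sec:preliminaries}

We use three standard facts without further comment. The map $Z$ is
continuous at every $f\not\equiv0$. Determinantal processes converge in law
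when their continuous Hermitian kernels, taken relative to $dm$, converge
locally uniformly. Convergence in law may be checked after a truncation
whose error is uniformly small in probability. Proofs are given
in~\cite[Lemmas~2.2--2.4]{FGHZ}.

\subsection{Centered statistics and the canonical function}

Let $\Xi$ be a determinantal process with a Hermitian projection kernel and
intensity $\rho\,dm$. For bounded compactly supported real $u$, put
$\X_\Xi(u)=\sum_{x\in\Xi}u(x)-\int u\rho\,dm$. The bound
\begin{equation}\label{eq:variance}
 \E\X_\Xi(u)^2\le\int u^2\rho\,dm
\end{equation}
extends $\X_\Xi$ to $L^2(\rho\,dm)$.

\begin{lemma}\label{lem:exponential}
For real $u\in L^2(\rho\,dm)$,
\[
 \E e^{\X_\Xi(u)}\le\exp\int(e^u-1-u)\rho\,dm.
\]
\end{lemma}
\begin{proof}
Let $P$ be the projection. For bounded compactly supported $u$, the
expectation of $\prod e^{u(x)}$ is $\det(I+P(e^u-1)P)$. The operator
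$P(e^u-1)P$ is self-adjoint with eigenvalues greater than $-1$, so the
determinant is at most the exponential of its trace. For general $u$,
restrict $u$ to increasing relatively compact sets on which it is bounded,
and apply Fatou's lemma.
\end{proof}

Write $\delta(z,w)=|z-w|/|1-z\bar w|$ and $q_z=-\log\delta(z,\cdot)$. Then
$q_z\in L^2(\Ah)$, with norm independent of $z$. The integral
\begin{equation}\label{eq:J}
 J(t)=\int_\D(e^{tq_z}-1-tq_z)\,d\Ah
\end{equation}
is also independent of $z$. It is finite for $t<2$, and $J(t)\le Ct^2$ for
$|t|\le1$. For $\Xi\sim H_\alpha$ we abbreviate $T_z(\Xi)=\X_\Xi(q_z)$.

The next proposition collects Theorems~1.1--1.3, Proposition~3.6 and
Lemmas~3.5, 4.1 and~5.1 of~\cite{FGHZ}. The convergence in (iv) goes back
to~\cite{Kr}.

\begin{proposition}[Fang, Guo, Hou and Zhou]\label{prop:canonical}
Let $\alpha>0$ and $\Xi\sim H_\alpha$.
\begin{enumerate}
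\item There are a constant $c_\alpha$ and a Borel map $\Phi_\alpha$ from
configurations to $\Hol$ such that $Z(\Phi_\alpha(\Xi))=\Xi$ and, for each
$z$, almost surely
\begin{equation}\label{eq:modulus}
 \log|\Phi_\alpha(\Xi)(z)|
   =c_\alpha-\frac\alpha2\log(1-|z|^2)-T_z(\Xi).
\end{equation}
One has $F_\alpha=U\Phi_\alpha(\Xi)$, with $U$ an independent uniform
phase.
\item For each $\phi$ and $z$, almost surely
$T_z(\phi^{-1}\Xi)=T_{\phi(z)}(\Xi)$. The covariance~\eqref{eq:covariance}
holds, and $H_\alpha$ is invariant and ergodic under $\Aut(\D)$.
\item For every $z$, the variable $(1-|z|^2)^\alpha|F_\alpha(z)|^2$ has the
law of a variable $X_\alpha>0$ with
\begin{equation}\label{eq:barnes}
 \E X_\alpha^u=M_\alpha(u):=\frac{G(1+\alpha+u)}{G(1+\alpha)G(1+u)},
 \qquad u>-1,
\end{equation}
where $G$ is the Barnes function. In particular,
$\E X_\alpha=\Gamma(1+\alpha)$.
\item The law of $F_1$ is $\Prob_0$. Let $\Xi_N$ have density proportional
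to $\prod_{i<j}|x_i-x_j|^2$ on $\D^N$, and put
$g_N(z)=\sqrt N\prod_{x\in\Xi_N}(z-x)/(1-z\bar x)$. Then
$g_N\Longrightarrow F_1$, the intensity of $\Xi_N$ is at most $\Ah$, and
\[
 \log|g_N(z)|=d_N(z)-\X_{\Xi_N}(q_z),\qquad
 |d_N(z)|\le C-\tfrac12\log(1-|z|^2),
\]
with $d_N$ deterministic and $C$ independent of $N$.
\end{enumerate}
\end{proposition}

\subsection{Gamma random measures}

Let $\sigma$ be a positive nonatomic Radon measure on $\D$, and let
$\gamma\sim\mathcal G_\sigma$. Then $\E\gamma=\sigma$, and Campbell's
formula gives
\begin{equation}\label{eq:laplace}
 \E\exp\Bigl(-\int u\,d\gamma\Bigr)
       =\exp\Bigl(-\int\log(1+u)\,d\sigma\Bigr)
\end{equation}
for $u\ge0$ and for $-1<u\le0$. By independence on disjoint sets, it also
holds whenever $u>-1$ and $\log(1+u)\in L^1(\sigma)$. In that case
$u\in L^1(\gamma)$ almost surely.

\begin{lemma}\label{lem:gamma}\leavevmode
\begin{enumerate}
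\item For $u\ge0$ and $0<p<1$, one has
$\E(\int u\,d\gamma)^p\le\Gamma(p)\int u^p\,d\sigma$.
\item Suppose that $\sigma$ is finite, $b\ge0$ and $\log b\in L^1(\sigma)$.
The law of $b^{-1}\gamma$ has density
\[
 \eta\longmapsto\exp\Bigl(\int\log b\,d\sigma+\eta(\D)-\int b\,d\eta\Bigr)
\]
with respect to $\mathcal G_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take expectations in
$(\sum t_ju(a_j))^p\le\sum t_j^pu(a_j)^p$. Part (ii) is the theorem
of~\cite{TVY} mentioned above. To check it, note that
by~\eqref{eq:laplace} both laws have Laplace functional
$u\mapsto\exp(-\int\log(1+u/b)\,d\sigma)$ on bounded $u\ge0$.
\end{proof}

\subsection{Limits of conditionally Gaussian functions}

Covariance kernels are given the topology of locally uniform convergence.
The following lemma holds on $\D$, and equally on disks that exhaust $\C$.

\begin{lemma}\label{lem:compactness}
Let $f_j$ be random analytic functions for which $\E\log^+|f_j(z)|$ is
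bounded uniformly in $j$ and locally uniformly in $z$. Then $(f_j)$ is
tight.

Suppose also that $f_j$ is Gaussian with covariance $\K_j$ conditionally on
$(\K_j,W_j)$, where $W_j$ takes values in a Polish space. Then $(\K_j)$ is
tight. If $(f_j,\K_j,W_j)\Longrightarrow(f,\K,W)$, then $f$ is Gaussian with
covariance $\K$ conditionally on $(\K,W)$.
\end{lemma}
\begin{proof}
The functions $\log^+|f_j(z)|$ and $\log^+\K_j(z,z)$ are subharmonic. Their
suprema on a compact set are therefore controlled by their integrals over a
larger compact set. Since $|f_j(z)|^2\overset d=|\zeta_0|^2\K_j(z,z)$ with
$\zeta_0$ independent,
\[
 \E\log^+\K_j(z,z)\le2\E\log^+|f_j(z)|+2\E\bigl|\log|\zeta_0|\bigr|.
\]
Markov's inequality and Montel's theorem give both tightness assertions.
Conditional Gaussianity is equivalent to the identities
\[
 \E\bigl[\Psi(\K,W)e^{2i\operatorname{Re}\sum_kv_kf(z_k)}\bigr]
 =\E\bigl[\Psi(\K,W)e^{-\sum_{k,l}v_k\bar v_l\K(z_k,z_l)}\bigr]
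\]
for bounded continuous $\Psi$ and finite families $v_k$, $z_k$. These pass
to the limit.
\end{proof}

\section{The construction from independent variables}
\label{sec:construction}

We first identify the zeros under $\Prob_Q$ and then disintegrate this law
into Gaussian laws. The last subsection treats the hyperbolic weights and
records the negative moments needed in Section~\ref{sec:expansion}.

\subsection{Proof of Theorem~\ref{thm:construction}(i)}

\begin{proof}
Put $V(x)=2\int q_z(x)\,d\sigma(z)$. Since $\sigma$ has bounded density and
$\int q_z(x)\,dm(z)=\frac\pi2(1-|x|^2)$, we have $|V(x)|\le C(1-|x|^2)$.
Also $\Delta V=-\Delta Q$, so $e^V=|b|^2e^{-Q}$ for a zero-free analytic
function $b$. The weights $e^V$ and $e^{-Q}$ consequently have the same
Bergman process.

For the products of Proposition~\ref{prop:canonical}(iv),
\begin{equation}\label{eq:finite-tilt}
 e^{-L(g_N)}=N^{-\sigma(\D)}\prod_{x\in\Xi_N}e^{V(x)}
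   =\exp\Bigl(\X_{\Xi_N}(V)-2\int d_N\,d\sigma\Bigr).
\end{equation}
The function $V$ is bounded and belongs to $L^2(\Ah)$. Hence
Lemma~\ref{lem:exponential} gives $\sup_N\E e^{-2L(g_N)}<\infty$.

For $s<1$, the map $f\mapsto\int_{|z|<s}\log|f|^2d\sigma$ is continuous at
every $f\not\equiv0$. By~\eqref{eq:variance},
\[
 \E\bigl|\log|g_N(z)|\bigr|\le C-\tfrac12\log(1-|z|^2),
\]
and the same bound holds for $F_1$. Thus $\log|F_1|\in L^1(dm)$ almost
surely, and the contribution of $\{|z|\ge s\}$ to $L$ tends to zero in mean
as $s\uparrow1$, uniformly in $N$. It follows that
$(g_N,L(g_N))\Longrightarrow(F_1,L(F_1))$. By uniform integrability,
$\Prob_Q$ is well defined and is the limit of the laws of $g_N$ reweighted
by~\eqref{eq:finite-tilt}.

After reweighting, $\Xi_N$ has density proportional to
$\prod_{i<j}|x_i-x_j|^2\prod_je^{V(x_j)}$. This is the determinantal
process of the polynomials of degree less than $N$ in $L^2(e^Vdm)$. The
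weight $e^V$ is bounded above and below, so polynomials are dense in its
Bergman space, and the polynomial kernels converge locally uniformly to
the Bergman kernel. This identifies the zeros under $\Prob_Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}(ii)}
\label{subsec:mixture}

\begin{proof}
Now $\sigma\ge0$. Take independent $f\sim\Prob_Q$ and
$\gamma\sim\mathcal G_\sigma$, and put $\eta=|f|^{-2}\gamma$. Apply
Lemma~\ref{lem:gamma}(ii) with $b=|f|^2$. The factor $e^{L(f)}$ in that
lemma cancels the density in~\eqref{eq:tilt}, and the law of $(f,\eta)$ is
proportional to
\begin{equation}\label{eq:joint}
 \exp\Bigl(-\int|f|^2d\eta\Bigr)\,d\Prob_0(f)\;
       e^{\eta(\D)}\,d\mathcal G_\sigma(\eta).
\end{equation}

Since $\log(1+(1-|z|^2)^{-1})\in L^1(\sigma)$, the operator $S_\eta$ is
trace class for $\mathcal G_\sigma$-almost every $\eta$. Fix such an $\eta$
and an orthonormal basis $(e_n)$ of $H^2$ with $S_\eta e_n=s_ne_n$. The
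series $f=\sum\zeta_ne_n$ has law $\Prob_0$. Almost surely it converges both
locally uniformly and in $L^2(\eta)$, and
$\int|f|^2d\eta=\sum s_n|\zeta_n|^2$. Therefore
\[
 \int\exp\Bigl(-\int|f|^2d\eta\Bigr)d\Prob_0(f)
       =\prod_n\frac1{1+s_n}=\frac1{\det(I+S_\eta)}.
\]
This proves that $\eta$ has the law~\eqref{eq:mixing}. The conditional law
of $f$ given $\eta$ is that of $\sum\zeta_n(1+s_n)^{-1/2}e_n$. Its
covariance is the reproducing kernel of $H^2$ for the norm of
$L^2(\ell+\eta)$. That norm is equivalent to the usual one, so polynomials
are dense and the kernel is $K_{\ell+\eta}$.

The recursion~\eqref{eq:recursion} samples alternately from the two
conditional laws of~\eqref{eq:joint}. Thus $(f^{(k)})$ is a Markov chain on
$\{f:\log|f|\in L^1(dm)\}$ with invariant law $\Prob_Q$. By
Lemma~\ref{lem:gamma}(ii), each of its transition laws is a mixture of the
Gaussian laws just described, and each of these has a positive density
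with respect to $\Prob_0$. Hence all transition laws are equivalent. By
Doob's theorem~\cite{KuS}, such a chain converges in total variation to its
invariant law from every starting point.
\end{proof}

\subsection{The hyperbolic limit}

Fix $\alpha>0$. The measure associated with $Q_r$ is
\begin{equation}\label{eq:sigma-r}
 d\sigma_r=\frac{(\alpha-1)r}{\pi(1-r|z|^2)^2}\,dm.
\end{equation}
By part~(i), $Z(f_r)$ is the Bergman process of
$w_r=(1-r|z|^2)^{\alpha-1}$. Let $\rho_r$ be its intensity.

\begin{lemma}\label{lem:hyperbolic}
There is a constant $C_\alpha$ such that
\begin{equation}\label{eq:intensity}
 \frac{\alpha r}{\pi(1-r|z|^2)^2}\le\rho_r(z)
       \le\frac{C_\alpha}{\pi(1-|z|^2)^2}.
\end{equation}
As $r\uparrow1$, the kernel of $Z(f_r)$ converges locally uniformly to that
of $H_\alpha$. There is a constant $\eps_r>0$ such that
$\widehat f_r=\eps_r^{-1/2}f_r$ satisfies, for each $z$, almost surely
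\begin{equation}\label{eq:tilted-modulus}
 \log|\widehat f_r(z)|
 =c_\alpha+\int_{|y|<|z|}\log\frac{|z|}{|y|}\,\rho_r(y)\,dm(y)
       -\X_{Z(f_r)}(q_z).
\end{equation}
For $0<p<1$,
\begin{equation}\label{eq:negative}
 \E|\widehat f_r(z)|^{-2p}\le C_{\alpha,p}(1-r|z|^2)^{p\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
The Bergman kernel of $w_r$ is $\sum_n(z\bar y)^n/h_{n,r}$, where
$h_{n,r}=\int_\D|z|^{2n}w_r\,dm$. Extending these integrals to the disk of
radius $r^{-1/2}$ increases them and produces a dilate of $H_\alpha$. This
gives the lower bound. On the disk with center $z$ and radius $(1-|z|)/2$,
the ratio $(1-r|y|^2)/(1-r|z|^2)$ lies between $1/4$ and $4$. The upper
bound follows from the submean inequality on that disk and the formula
$\rho_r(z)=w_r(z)\sup_g|g(z)|^2/\int|g|^2w_r\,dm$. The kernels are thus
locally uniformly bounded, and they converge because $h_{n,r}\to h_{n,1}$.

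By~\eqref{eq:modulus} at parameter one, there are constants $b_k$ such that
\[
 \log|f(z)|+\sum_{x\in Z(f),\ |x|<1-1/k}q_z(x)-b_k\longrightarrow0
\]
in probability under $\Prob_0$. The same is true under $\Prob_{Q_r}$, which
is absolutely continuous. Under the latter law, the sums centered by their
own means converge to $\X_{Z(f)}(q_z)$, by~\eqref{eq:variance}
and~\eqref{eq:intensity}. Hence $\log|f_r(z)|+\X_{Z(f_r)}(q_z)$ is almost
surely constant, and the constant is $\E\log|f_r(z)|$. Choose $\eps_r$ so
that $\E\log|\widehat f_r(0)|=c_\alpha$. Rotation invariance and Jensen's
formula then give~\eqref{eq:tilted-modulus}.

By the lower bound in~\eqref{eq:intensity}, the integral
in~\eqref{eq:tilted-modulus} is at least $-\frac\alpha2\log(1-r|z|^2)$. By
the upper bound and Lemma~\ref{lem:exponential},
$\E\exp(2p\X_{Z(f_r)}(q_z))\le\exp(C_\alpha J(2p))$. This
proves~\eqref{eq:negative}.
\end{proof}

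\begin{proof}[Proof of the function limit in
Theorem~\ref{thm:construction}(iii)]
Equations~\eqref{eq:intensity} and~\eqref{eq:tilted-modulus} bound
$\E\log^+|\widehat f_r(z)|$ locally uniformly, so $(\widehat f_r)$ is tight.
Let $(F,\Xi)$ be a subsequential limit of $(\widehat f_r,Z(f_r))$. Then
$\Xi\sim H_\alpha$. Approximate $q_z$ in $L^2(\Ah)$ by continuous compactly
supported functions. The resulting errors in~\eqref{eq:tilted-modulus} are
small in $L^2$ uniformly in $r$, by~\eqref{eq:variance}
and~\eqref{eq:intensity}. We may therefore pass to the limit in that
identity. Comparison with~\eqref{eq:modulus} gives
$|F(z)|=|\Phi_\alpha(\Xi)(z)|$ almost surely for each $z$.

It follows that $F=U\Phi_\alpha(\Xi)$ with $|U|=1$. Multiplying
$\widehat f_r$ by a constant phase preserves the law of
$(\widehat f_r,Z(f_r))$. The limit inherits this symmetry, so $U$ is uniform
and independent of $\Xi$. Every subsequential limit therefore has the law
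of $F_\alpha$.
\end{proof}

\section{The Gaussian expansion}\label{sec:expansion}

In this section $\alpha>1$ and $\sigma=(\alpha-1)\Ah$. We first bound from
below the number of dimensions per unit area spanned by the polynomials,
for any covariant random measure. We then use this bound to identify the
limit of the Gaussian mixtures of Section~\ref{sec:construction}.

\subsection{A dimension formula for covariant measures}

For a finite measure $\lambda$ on $\D$, put
$\lambda^\phi=|C_\phi|^2(\phi^{-1})_*\lambda$. The map
$g\mapsto(g\circ\phi)/C_\phi$ is an isometry from $L^2(\lambda)$ onto
$L^2(\lambda^\phi)$. It is also a bijection of the space of functions
analytic near $\overline\D$, in which polynomials are uniformly dense.
Consequently, whenever $K_\lambda$ is locally bounded,
\begin{equation}\label{eq:kernel-covariance}
 K_\lambda(\phi(z),\phi(w))
       =C_\phi(z)\overline{C_\phi(w)}\,K_{\lambda^\phi}(z,w).
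\end{equation}
Call a random measure \emph{covariant} if
$\lambda^\phi\overset d=\lambda$ for every $\phi$. Because
$|C_\phi(z)|^2(1-|\phi(z)|^2)^\alpha=(1-|z|^2)^\alpha$, the probability
measure
\[
 d\mu=(1-|z|^2)^\alpha\,d\sigma
\]
satisfies $\mu^\phi=\mu$. Its kernel $B(z,w)=K_\mu(z,w)=(1-z\bar w)^{-\alpha}$
reproduces all analytic functions in $L^2(\mu)$, and
$B(z,z)\,d\mu=d\sigma$.

We need the mass transport principle. Let $\Theta$ be a $\sigma$-finite
positive measure on $\D\times\D$ that is invariant under the diagonal
action of $\Aut(\D)$. This group is unimodular. With a suitably normalized
Haar measure, for a relatively compact Borel set $E$,
\begin{equation}\label{eq:transport}
 \Theta(E\times\D)\Ah(E)=\int\Theta(E\times\phi^{-1}E)\,d\phi
 =\int\Theta(\phi E\times E)\,d\phi=\Ah(E)\Theta(\D\times E).
\end{equation}

\begin{proposition}\label{prop:dimension}
Let $\tau$ be a covariant random finite measure on $\D$ with infinite
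support. Suppose that $\E\tau(\D)^{1/2}<\infty$ and that $\E K_\tau(z,z)$ is
locally bounded. Then, for every disk $E\Subset\D$,
\[
 \E\int_EK_\tau(z,z)\,d\tau(z)\ge\sigma(E).
\]
\end{proposition}
\begin{proof}
Fix $\eps>0$ and put $\lambda=\tau+\eps\mu$, which is covariant. Polynomials
that converge in $L^2(\lambda)$ converge in $L^2(\mu)$, and hence locally
uniformly. Their closure is therefore a Hilbert space of analytic functions
contained in $L^2(\mu)$, with reproducing kernel $K_\lambda$. It contains
$B(\cdot,y)$ for every $y\in\D$. The two reproducing properties give
\begin{equation}\label{eq:two-marginals}
 \begin{split}
 \int K_\lambda(x,y)\overline{B(x,y)}\,d\mu(y)&=K_\lambda(x,x),\\
 \int K_\lambda(x,y)\overline{B(x,y)}\,d\lambda(x)&=B(y,y).
 \end{split}
\end{equation}

Consider the complex random measure
\[
 d\Theta_\lambda(x,y)
       =K_\lambda(x,y)\overline{B(x,y)}\,d\lambda(x)\,d\mu(y).
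\]
By~\eqref{eq:kernel-covariance}, the measure $\Theta_{\lambda^\phi}$ is the
image of $\Theta_\lambda$ under $\phi^{-1}\times\phi^{-1}$. Thus
$\E|\Theta_\lambda|$ is diagonally invariant. Its second marginal is
$\psi\,d\mu$, where
\[
 \psi(y)=\E\int|K_\lambda(x,y)B(x,y)|\,d\lambda(x).
\]
Covariance gives $\psi(y)=(1-|y|^2)^{-\alpha}\psi(0)$. Since $B(x,0)=1$ and
$K_\lambda(0,0)\le\eps^{-1}$, the Cauchy--Schwarz inequality gives
\[
 \psi(0)\le\E\bigl(K_\lambda(0,0)\lambda(\D)\bigr)^{1/2}
       \le\eps^{-1/2}\,\E\lambda(\D)^{1/2}<\infty.
\]
By~\eqref{eq:transport}, both marginals of $\E|\Theta_\lambda|$ are finite
on $E$. We can therefore apply~\eqref{eq:transport} to the expectations of
the positive and negative parts of $\operatorname{Re}\Theta_\lambda$ and
subtract. In view of~\eqref{eq:two-marginals}, the result is
\begin{equation}\label{eq:dimension}
 \E\int_EK_\lambda(x,x)\,d\lambda(x)=\int_EB(y,y)\,d\mu(y)=\sigma(E).
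\end{equation}
Finally, $K_\lambda(x,x)\le K_\tau(x,x)$ by~\eqref{eq:kernel}. Hence
\[
 \sigma(E)\le\E\int_EK_\tau(x,x)\,d\tau(x)
       +\eps\int_E\E K_\tau(x,x)\,d\mu(x),
\]
and we let $\eps\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

\begin{proof}
Choose $\max\{1/2,1/\alpha\}<p<p'<1$. By Lemma~\ref{lem:gamma}(i)
and~\eqref{eq:barnes},
\begin{equation}\label{eq:mass}
 \E\tau(\D)^p\le\Gamma(p)M_\alpha(-p)
       \int_\D(1-|z|^2)^{p\alpha}\,d\sigma<\infty.
\end{equation}
Almost surely $\gamma$ has full support and does not charge
$Z(F_\alpha)$. Thus $\tau$ is finite, has full support, and satisfies
$|F_\alpha|^2\tau=\gamma$. It is covariant, because $\gamma$ is invariant in
law and
$\tau^\phi=|(F_\alpha\circ\phi)/C_\phi|^{-2}(\phi^{-1})_*\gamma$.

\emph{Convergence of the mixing measures.}
Let $\gamma_r\sim\mathcal G_{\sigma_r}$ be independent of $f_r$. Put
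\[
 \eta_r=|f_r|^{-2}\gamma_r,\qquad
 \tau_r=\eps_r\eta_r=|\widehat f_r|^{-2}\gamma_r,\qquad
 \lambda_r=\eps_r\ell+\tau_r.
\]
By Section~\ref{subsec:mixture}, conditionally on $\lambda_r$, the function
$\widehat f_r$ is Gaussian with covariance $K_{\lambda_r}$.

The boundary part of $\lambda_r$ disappears in the limit. Indeed, when
$|z|^2=r$, Lemma~\ref{lem:hyperbolic} and Jensen's inequality give
\[
 \eps_re^{2c_\alpha}(1-r^2)^{-\alpha}\le\E|f_r(z)|^2
       =\E K_{\ell+\eta_r}(z,z)\le K_\ell(z,z)=\frac1{1-r}.
\]
Hence $\eps_r\le C(1-r)^{\alpha-1}\to0$.

By~\eqref{eq:laplace} and~\eqref{eq:sigma-r}, $\gamma_r$ converges in law to
$\gamma$ in the vague topology of $\D$. By independence,
$(\widehat f_r,\gamma_r)\Longrightarrow(F_\alpha,\gamma)$. Choose
$\chi_k\in C_c(\D)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on
$\{|z|\le1-1/k\}$. The finite measure $\chi_k\min\{k,|f|^{-2}\}\gamma$
depends continuously on $(f,\gamma)$. Let $R_{r,k}$ be the mass that this
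truncation removes from $\tau_r$. Apply Lemma~\ref{lem:gamma}(i),
and then~\eqref{eq:negative} with exponents $p$ and $p'$, to obtain
\[
 \E R_{r,k}^p\le C\int_\D
   \bigl(\ind_{\{|z|>1-1/k\}}+k^{p-p'}\bigr)
   (1-r|z|^2)^{p\alpha-2}\,dm(z).
\]
The last factor is at most $1+(1-|z|^2)^{p\alpha-2}$, which is integrable.
So the bound tends to zero as $k\to\infty$, uniformly in $r$. It follows
that
\begin{equation}\label{eq:joint-limit}
 (\widehat f_r,\lambda_r)\Longrightarrow(F_\alpha,\tau),
\end{equation}
with the weak topology on finite measures on $\overline\D$. This also
completes the proof of Theorem~\ref{thm:construction}(iii).

\emph{Identification of the covariance.}
By Lemma~\ref{lem:compactness}, along a subsequence
$(\widehat f_r,K_{\lambda_r},\lambda_r)$ converges in law to a triple
$(F_\alpha,\K,\tau)$ in which $F_\alpha$ is Gaussian with covariance $\K$
conditionally on $(\K,\tau)$. The inequalities
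$|g(z)|^2\le K_{\lambda_r}(z,z)\int|g|^2d\lambda_r$, for all polynomials $g$
and all $z\in\D$, form a closed condition. They pass to the limit and give
\begin{equation}\label{eq:domination}
 K_\tau(z,z)\le\K(z,z)\qquad(z\in\D)\quad\text{almost surely}.
\end{equation}
Since also $K_\tau(z,z)\ge|p_0^\tau|^2=1/\tau(\D)$, part~(i) follows.
Part~(iii) follows from~\eqref{eq:kernel-covariance}.

By~\eqref{eq:domination},
$\E K_\tau(z,z)\le\E|F_\alpha(z)|^2=\Gamma(1+\alpha)(1-|z|^2)^{-\alpha}$.
Together with~\eqref{eq:mass}, this verifies the hypotheses of
Proposition~\ref{prop:dimension}. For every disk $E\Subset\D$,
\[
 \sigma(E)\le\E\int_EK_\tau(z,z)\,d\tau\le\E\int_E\K(z,z)\,d\tau
 =\E\int_E|F_\alpha|^2d\tau=\E\gamma(E)=\sigma(E).
\]
The first equality here is obtained by conditioning on $(\K,\tau)$. Thus
equality holds in~\eqref{eq:domination} $\tau$-almost everywhere. It holds
everywhere because $\tau$ has full support and both diagonals are
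continuous. A kernel that is analytic in $z$ and in $\bar w$ is determined
by its diagonal, so $\K=K_\tau$. This proves~(ii).
\end{proof}

\subsection{The law of the mixing measure}

The expansion yields identities for $\tau$ in which $F_\alpha$ no longer
appears.

\begin{corollary}\label{cor:mixing}
For $z\in\D$ and $u>-1$,
\[
 \E\bigl[(1-|z|^2)^\alpha K_\tau(z,z)\bigr]^u
       =\frac{G(1+\alpha+u)}{G(1+\alpha)G(2+u)}.
\]
Writing $\tau=\sum_jt_j\delta_{a_j}$, one has, for measurable $\Psi\ge0$,
\[
 \E\sum_j\Psi(a_j,t_j,\tau-t_j\delta_{a_j})
 =\E\int_\D\int_0^\infty
   \frac{\Psi(a,t,\tau)}{1+tK_\tau(a,a)}\,\frac{dt}t\,d\sigma(a).
\]
\end{corollary}
\begin{proof}
Conditionally on $\tau$, the variable $|F_\alpha(z)|^2$ is exponential with
mean $K_\tau(z,z)$. Dividing~\eqref{eq:barnes} by $\Gamma(1+u)$ gives the
first formula. Conditionally on $F_\alpha$, the atoms of $\tau$ form a
Poisson process with intensity $d\sigma(a)\,t^{-1}e^{-t|F_\alpha(a)|^2}dt$.
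Apply the Mecke formula and then condition on $\tau$.
\end{proof}

\begin{remark}[No polynomial formula]\label{rem:chaos}
A random variable $Y$ in a finite sum of Wiener chaoses, with top degree
$d\ge1$, satisfies $-\log\Prob\{|Y|>t\}\asymp t^{2/d}$ as
$t\to\infty$~\cite[Chapter~6]{Janson}. Hence
$\log\E|Y|^{2k}=dk\log k+O(k)$. On the other hand,
$M_\alpha(k)=\prod_{j=1}^k\Gamma(j+\alpha)/\Gamma(j)$ has logarithm
$\alpha k\log k+O(k)$. Thus $F_\alpha(0)$ can be a polynomial in Gaussian
variables, even infinitely many, only when $\alpha$ is an integer.
\end{remark}

\section{The threshold}\label{sec:threshold}

We first find an obstruction in the law of $|F_\alpha(0)|$. We then show
that every invariant pencil of divisors with law $H_\alpha$ is subject to
it.

\subsection{An obstruction at one point}

\begin{lemma}\label{lem:obstruction}
Let $0<\alpha<1$. There is no random variable $W\ge0$ such that
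$X_\alpha\overset d=VW$ with $V$ uniform on $[0,1]$ and independent of $W$.
\end{lemma}
\begin{proof}
Such a $W$ would be almost surely positive, and
\[
 \E W^u=(1+u)M_\alpha(u),\qquad u>-1.
\]
The Barnes function is entire, its zeros are $0,-1,-2,\ldots$, and the zero
at $0$ is simple. The right side is therefore analytic in
$\operatorname{Re}u>-2$. By Landau's theorem~\cite[Chapter~II]{Widder}, a
finite endpoint of the interval of convergence of the Laplace transform of
a positive measure is a singular point of the transform. Hence the identity
persists for all $u>-2$. At $u=-1-\alpha$ its right side vanishes, while its
left side is positive.
\end{proof}

\subsection{Invariant pencils}

The next proposition allows the pencil to have a fixed part $D$.

\begin{proposition}\label{prop:pencil}
Let $0<\alpha<1$. Let $h$ be a random meromorphic function on $\D$, and $D$
a random nonnegative divisor. Suppose that
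\begin{enumerate}
\item $(h\circ\phi,\phi^{-1}D)\overset d=(h,D)$ for every
$\phi\in\Aut(\D)$;
\item $h(0)$ is uniform on the Riemann sphere;
\item $Z_c=D+\{h=c\}$ has law $H_\alpha$ for each $c\in\C\cup\{\infty\}$.
\end{enumerate}
Then $h$ is almost surely constant.
\end{proposition}
\begin{proof}
Put $g_1=\Phi_\alpha(Z_\infty)$ and $g_2=hg_1$. Both are analytic, and for
each $c\in\C$ the divisor of $g_2-cg_1$ is almost surely $Z_c$. Thus
\[
 b_c=\log\left|\frac{g_2-cg_1}{\Phi_\alpha(Z_c)}\right|
\]
is harmonic. By~\eqref{eq:modulus}, for each $z$, almost surely
\[
 b_c(z)=\log|h(z)-c|-T_z(Z_\infty)+T_z(Z_c).
\]
By Proposition~\ref{prop:canonical}(ii), replacing $(h,D)$ by
$(h\circ\phi,\phi^{-1}D)$ replaces $b_c$ by $b_c\circ\phi$. Hence
$\E b_c(z)^2$ does not depend on $z$, and it is finite by~(ii). As
in~\cite[Section~5]{FGHZ}, the mean value property now gives
\[
 \E\int_0^{2\pi}\bigl(b_c(se^{it})-b_c(0)\bigr)^2\,\frac{dt}{2\pi}
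 =\int_0^{2\pi}\E b_c(se^{it})^2\,\frac{dt}{2\pi}-\E b_c(0)^2=0
\]
for $s<1$. So $b_c$ is a random constant.

Let $\mathbf b=(b_c)_{c\in\mathbb Q+i\mathbb Q}$. For every $c$, including
$\infty$, and every $\phi$, we have
$(\mathbf b,\phi^{-1}Z_c)\overset d=(\mathbf b,Z_c)$. The conditional
expectation of a bounded function of $\mathbf b$ given $Z_c$ is therefore an
invariant function of $Z_c$. It is constant by ergodicity, so each $Z_c$ is
independent of $\mathbf b$.

We work from now on under the conditional law given a typical value of
$\mathbf b$. For rational $c$ and $z$,
\begin{equation}\label{eq:projections}
 (1-|z|^2)^\alpha|g_2(z)-cg_1(z)|^2\overset d=e^{2b_c}X_\alpha,
 \qquad(1-|z|^2)^\alpha|g_1(z)|^2\overset d=X_\alpha.
\end{equation}
In particular, the Hermitian form
\[
 N(v)=\frac{(1-|z|^2)^\alpha}{\Gamma(1+\alpha)}\,
       \E\bigl[|v_1g_1(z)+v_2g_2(z)|^2\bigm|\mathbf b\bigr],\qquad v\in\C^2,
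\]
is finite. It does not depend on the rational point $z$, since
$N(-c,1)=e^{2b_c}$ for all rational $c$. By homogeneity and continuity,
\eqref{eq:projections} gives
\[
 |v_1g_1(0)+v_2g_2(0)|^2\overset d=N(v)X_\alpha\qquad(v\in\C^2).
\]

Suppose that $N$ is positive definite. A linear change of coordinates then
gives a random vector $Y\in\C^2$ with
$|\langle Y,v\rangle|^2\overset d=X_\alpha$ for every unit vector $v$. Choose
$v$ uniformly on the unit sphere, independently of $Y$. Then
$|\langle Y,v\rangle|^2/|Y|^2$ is uniform on $[0,1]$ and independent of $Y$,
which contradicts Lemma~\ref{lem:obstruction}. Hence $N(v)=0$ for some
$v\ne0$. The function $v_1g_1+v_2g_2$ then vanishes at all rational points,
so $h$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}(i)}\label{subsec:threshold}

\begin{proof}
We first associate a pencil with any invariant Gaussian realization $\K$ of
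$H_\alpha$. Let $f$ and $\widetilde f$ be conditionally independent
Gaussian functions with covariance $\K$. Put $h=\widetilde f/f$, and let $D$
be their common zero divisor. For $c\in\C$,
\[
 D+\{h=c\}=Z(\widetilde f-cf)\sim H_\alpha,\qquad
 D+\{h=\infty\}=Z(f)\sim H_\alpha.
\]
Since $H_\alpha$ does not charge the origin, $\K(0,0)>0$ almost surely, and
$h(0)$ is uniform on the sphere. By Sodin's form of Calabi
rigidity~\cite{Sodin}, \cite[Section~2.5]{HKPV}, the intensity of the zeros
of a Gaussian analytic function determines its law up to a deterministic
zero-free analytic factor. Such a factor does not affect $(h,D)$. The
conditional law of $(h,D)$ is thus an equivariant function of the
conditional intensity, and the law of $(h,D)$ is invariant. Finally, $h$ is
almost surely nonconstant when $\K$ has rank at least two. If $\K$ has
positive diagonal, then $D=0$ almost surely, because $\widetilde f$ almost
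surely vanishes at none of the countably many zeros of $f$.

Assume (a). For $\alpha>1$, Theorem~\ref{thm:expansion} gives (b) and (c)
with the kernel $K_\tau$, which has infinite rank and positive diagonal. For
$\alpha=1$, use the kernel $(1-z\bar w)^{-1}$. The associated pencil
gives~(d).

Now let $\alpha<1$. Condition (b) would give
$X_\alpha\overset d=|\zeta_0|^2\K(0,0)$ with independent factors. An
exponential variable is the product of a uniform variable and an
independent gamma variable of shape two, so this contradicts
Lemma~\ref{lem:obstruction}. Condition (c) contradicts
Proposition~\ref{prop:pencil}, applied to the associated pencil. If (d)
holds, compose $h$ with an independent uniform rotation of the sphere. The
new function satisfies the hypotheses of Proposition~\ref{prop:pencil} with
$D=0$, so it is constant. Its level sets then cannot have law $H_\alpha$.
\end{proof}

\section{The flat limit}\label{sec:flat}

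After dilation by $\sqrt\alpha$, the kernel of $H_\alpha$ converges locally
uniformly to the Ginibre kernel
$\pi^{-1}\exp(z\bar w-|z|^2/2-|w|^2/2)$. We follow the kernels $K_\tau$ in
this limit. To prevent them from degenerating, we need to control the total
mass of $\tau$. In this section $\alpha\ge4$, all constants are independent
of $\alpha$, and $d(z,w)=\operatorname{artanh}\delta(z,w)$.

\subsection{Increments of the Green field}

The proof of the next lemma combines a Dirichlet bound for the variance,
as in~\cite{RV}, with an exponential bound of the kind proved
in~\cite{BD}.

\begin{lemma}\label{lem:increments}
If $n\ge1$ is an integer and $d(z,w)\le n\alpha^{-1/2}$, then
$\E\exp\bigl((T_z-T_w)/(3n)\bigr)\le C$ under $H_\alpha$.
\end{lemma}
\begin{proof}
Subdividing the geodesic and using convexity, we may assume $n=1$. Put
$\widetilde q_z=\min\{q_z,\frac12\log\alpha\}$. The remainder
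$q_z-\widetilde q_z=\log^+(\alpha^{-1/2}/\delta(z,\cdot))$ satisfies
$\E\exp(\pm\X_\Xi(q_z-\widetilde q_z))\le C$, by
Lemma~\ref{lem:exponential} and scaling. By H\"older's inequality, it
suffices to prove that $\E e^{\X_\Xi(u)}\le C$ for
$u=\widetilde q_z-\widetilde q_w$.

As a function of the distance from $z$, $\widetilde q_z$ is
$\sqrt\alpha$-Lipschitz, so $|u|\le1$. It is also the Green potential of a
probability measure $\omega_z$ on the circle
$\delta(z,\cdot)=\alpha^{-1/2}$. Hence
$\int|\nabla u|^2dm=2\pi\int u\,d(\omega_z-\omega_w)\le4\pi$. For the
projection process $H_\alpha$,
\[
 \Var\X_\Xi(u)=\frac{\alpha^2}2\iint(u(x)-u(y))^2
       (1-\delta(x,y)^2)^{\alpha+1}\,d\Ah(x)\,d\Ah(y).
\]
Apply the Cauchy--Schwarz inequality along the geodesic from $x$ to $y$, and
use the invariance of the Liouville measure under the geodesic flow. Since
$d^2\le\delta^2/(1-\delta^2)$, we obtain
\[
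 \Var\X_\Xi(u)\le\frac{\alpha^2}{2\pi}\int|\nabla u|^2dm
       \int_0^1s(1-s)^{\alpha-2}\,ds\le\frac{2\alpha}{\alpha-1}\le3.
\]

For the process of a finite-rank projection $P$, let
$\Lambda(t)=\log\E e^{t\X(u)}$. Let $P_t$ project onto the range of
$e^{tu/2}P$. The exponentially tilted process has kernel $P_t$, so
$\Lambda''(t)=\norm{(I-P_t)uP_t}_{\mathrm{HS}}^2$. The identity
\[
 (I-P_t)uP_t=(I-P_t)e^{tu/2}\,(I-P)uP\,e^{-tu/2}P_t
\]
gives $\Lambda''(t)\le e^{2}\Lambda''(0)$ for $0\le t\le1$. Therefore
$\Lambda(1)\le\frac12e^2\Var\X(u)$. Apply this to the projections onto
polynomials of degree less than $N$ for the weight
$(1-|z|^2)^{\alpha-1}$. Their kernels converge locally uniformly and their
intensities are at most $\alpha\Ah$. By~\eqref{eq:variance}, the law and
variance of $\X(u)$ converge to those under $H_\alpha$. Fatou's lemma
completes the proof.
\end{proof}

\begin{lemma}\label{lem:mass-tight}
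The variables $Y_\alpha=|F_\alpha(0)|^2\tau(\D)$ are tight as
$\alpha\to\infty$.
\end{lemma}
\begin{proof}
We have $Y_\alpha=\int R\,d\gamma$, where
$R(z)=|F_\alpha(0)/F_\alpha(z)|^2=(1-|z|^2)^\alpha e^{2(T_z-T_0)}$. For
$0<t\le1$, equation~\eqref{eq:laplace} gives
\begin{equation}\label{eq:mass-laplace}
 \E(1-e^{-tY_\alpha})\le(\alpha-1)\int_\D\E\log(1+tR(z))\,d\Ah(z).
\end{equation}
We use the bound $\log(1+x)\le x^p/p$, valid for $0<p\le1$.

For $0<|z|\le1/2$, put $y=\sqrt\alpha z$, $n=\lceil2|y|\rceil$ and
$p=1/(6n)$. Lemma~\ref{lem:increments} gives $\E R(z)^p\le Ce^{-p|y|^2}$.
This region therefore contributes at most
\[
 C\int_\C n\,t^{1/(6n)}e^{-|y|^2/(6n)}\,dm(y).
\]
The integral is independent of $\alpha$ and tends to zero with $t$, by
dominated convergence.

For $|z|>1/2$, Lemma~\ref{lem:exponential}, the bound on~\eqref{eq:J}, and
the Cauchy--Schwarz inequality give
$\E R(z)^p\le(1-|z|^2)^{p\alpha}e^{Cp^2\alpha}$ for $p\le1/4$. For a
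sufficiently small fixed $p$, this is at most $(1-|z|^2)^{p\alpha/2}$. The
contribution of this region thus tends to zero as $\alpha\to\infty$. Hence
$\lim_{t\downarrow0}\limsup_{\alpha\to\infty}\E(1-e^{-tY_\alpha})=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}(ii)}

\begin{proof}
On the disk of radius $\sqrt\alpha$, put
\[
 \widetilde F_\alpha(z)=\frac{F_\alpha(z/\sqrt\alpha)}{K_\tau(0,0)^{1/2}},
 \qquad
 \K_\alpha(z,w)=\frac{K_\tau(z/\sqrt\alpha,w/\sqrt\alpha)}{K_\tau(0,0)}.
\]
By Theorem~\ref{thm:expansion}, $\widetilde F_\alpha$ is conditionally
Gaussian with covariance $\K_\alpha$, and $\widetilde F_\alpha(0)$ is a
standard Gaussian. Equation~\eqref{eq:modulus} and
Lemma~\ref{lem:increments} bound $\E\log^+|\widetilde F_\alpha(z)|$ locally
uniformly for large $\alpha$. Lemma~\ref{lem:compactness} provides a
subsequential limit $(f,\K)$ in which $f$ is conditionally Gaussian with
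covariance $\K$. Since $f(0)\ne0$ almost surely, $Z(f)$ is the Ginibre
process.

Keeping only the constant polynomial in~\eqref{eq:kernel} gives
\[
 \inf_z\K_\alpha(z,z)\ge\frac1{\tau(\D)K_\tau(0,0)}
       =\frac{|\widetilde F_\alpha(0)|^2}{Y_\alpha}.
\]
By Lemma~\ref{lem:mass-tight}, the diagonal of $\K$ is almost surely
positive everywhere. Its rank cannot be one, since $f$ would then have no
zeros. Positivity also implies that $\Delta\log\K_\alpha(z,z)$ converges in
law to $\Delta\log\K(z,z)$, locally uniformly. By
Theorem~\ref{thm:expansion}(iii), the measures
$\Delta\log\K_\alpha(z,z)\,dm$ are invariant in law under the maps
$z\mapsto e^{i\theta}(z+a)/(1+\bar az/\alpha)$. These maps converge to the
Euclidean motions, so $\K$ is invariant.

The first paragraph of Section~\ref{subsec:threshold} applies unchanged in
the plane. It shows that the ratio of two conditionally independent copies
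of $f$ is the required meromorphic function.
\end{proof}

\end{document}
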